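\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Prescribed bounds for inverses]
{Prescribing the bound for inverses\\ in $H^\infty$ trace algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Blaschke sequence $\sigma$, let $c_1(\delta,\sigma)$ be the supremum of
the norms of $1/f$ in $H^\infty|\sigma$ over all $f$ with $\|f\|_\infty\le1$ and
$|f|\ge\delta$ on $\sigma$. Nikolski and Vasyunin showed that the threshold at
which this function becomes finite can be prescribed. We show that the whole
function can be prescribed exactly. If $p>1$ and
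$\Phi\colon(0,1)\to(0,\infty]$ is such that $\delta^p\Phi(\delta)$ is
nonincreasing and $\Phi(\delta)\ge\exp(A(p)/\delta^2)$, then
$c_1(\cdot,\sigma)=\Phi$ for some $\sigma$. This fails for $p<1$, and a lower
bound of the form $\exp(a/\delta^2)$ for small $\delta$ is necessary unless
$\sigma$ is a finite union of interpolating sequences. In particular, every rate
of blow-up occurs at every threshold in $(0,1)$. We also answer a question of
Nikolski and Vasyunin on invertibility at the threshold itself.
\end{abstract}
\maketitle

\section{Introduction}

We study how large the inverse of a bounded analytic function can be, modulo a
Blaschke product, when a lower bound for its values at the zeros is given. Let
$\sigma$ be a nonempty Blaschke sequence of distinct points in the unit disk
$\D$, and let $B$ be its Blaschke product. The trace algebra $H^\infty|\sigma$
is identified with $H^\infty/BH^\infty$. For an inner function $\Theta$ we write
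$\|\cdot\|_\Theta$ for the norm of $H^\infty/\Theta H^\infty$, and we put
$\|1/f\|_\Theta=\infty$ if $f$ is not invertible there. The function of interest
is
$$
c_1(\delta,\sigma)=\sup\big\{\|1/f\|_B\colon\ \|f\|_\infty\le1,\
|f|\ge\delta\text{ on }\sigma\big\},\qquad0<\delta<1.
$$
By Sarason's theorem~\cite{Sar}, $\|1/f\|_B=\|f(M_B)^{-1}\|$, where $M_B$ is the
compression of the shift to $H^2\ominus BH^2$. So $c_1$ is also the best bound
for the inverse of a contraction $f(M_B)$ in terms of its eigenvalues. The
\emph{invertibility threshold} $\delta_1(\sigma)\in[0,1]$ is the point below
which $c_1$ is infinite and above which it is finite.

Nikolski and Vasyunin~\cite{NV} proved that $\delta_1(\sigma)$ can take any
value. Our main result, Theorem~\ref{main}, prescribes all the values of $c_1$
at once. For every $p>1$ there is a constant $A$ with the following property. If
$\Phi\colon(0,1)\to(0,\infty]$ satisfies
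$$
\delta^p\Phi(\delta)\ \text{ is nonincreasing},\qquad
\Phi(\delta)\ge\exp(A/\delta^2),
$$
then there is a Blaschke sequence $\sigma$ such that
$$
c_1(\delta,\sigma)=\Phi(\delta)\qquad\text{for all }\delta\in(0,1).
$$
Jumps and infinite values are allowed. Both hypotheses are close to necessary.
The function $\delta c_1(\delta,\sigma)$ is always nonincreasing
(Lemma~\ref{basic}), and $c_1(\delta,\sigma)$ either grows polynomially as
$\delta\to0$ or is at least $\exp(1/(80\delta^2))$ for $\delta\le1/2$
(Theorem~\ref{gap}).

Earlier work approaches $c_1$ through the size of $B$ away from its zeros. Put
$$
b_w(z)=\frac{w-z}{1-\bar wz},\qquad\rho(z,w)=|b_w(z)|,
$$
$$
\eta(\delta)=\eta(\delta,\sigma)=\inf\{|B(z)|\colon\rho(z,\sigma)\ge\delta\}.
$$
Gorkin, Mortini and Nikolski~\cite{GMN} proved that $\delta_1=0$ exactly when
$\eta$ is everywhere positive (the weak embedding property), and that
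\begin{equation}\label{gmn}
\frac1{\eta(\delta)}\le c_1(\delta,\sigma)\le
\frac C{\eta(\delta/3)^2}\log\frac1{\eta(\delta/3)}.
\end{equation}
They also gave an example with this property which is not a finite union of
interpolating sequences. Borichev~\cite{Bo} constructed another one, with
$\eta(\delta)\ge c\,\delta\exp(-C/\delta^4)$, and showed that a positive $\eta$
may decay arbitrarily fast at $0$. Borichev, Nicolau and Thomas~\cite{BNT}
proved that $\delta_1=\inf\{\delta\colon\eta(\delta)>0\}$, and that $c_1$ may be
finite and yet exceed any given decreasing function. More recently, Borichev,
Nicolau, Ouna\"\i es and Thomas~\cite{BNOT} characterized the case in which
$c_1(\delta,\sigma)\to1$ as $\delta\to1$.

The results of \cite{NV} and \cite{BNT} are the closest to ours that we know.
The first prescribes where $c_1$ is finite, and the second prescribes a
minorant. Estimate~\eqref{gmn} cannot give matching upper and lower bounds,
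since it both squares $\eta$ and changes its argument. In our proof the corona
theorem is used only for a term of lower order. The main term is estimated
directly, and the left inequality in~\eqref{gmn} turns out to be an equality for
our sequences.

We shall use the following classical facts; see~\cite{Gar} and~\cite{Sar}.
\begin{itemize}
\item \emph{The Schwarz--Pick lemma}, often in the form
\begin{equation}\label{sp}
\big||f(z)|-|f(w)|\big|\le\rho(z,w)\qquad(\|f\|_\infty\le1).
\end{equation}
\item \emph{The corona theorem with bounds.} If $\|f_j\|_\infty\le1$ and
$|f_1|+|f_2|\ge\eps$ in $\D$, where $0<\eps\le1$, then $f_1h_1+f_2h_2=1$ for some
$h_j\in H^\infty$ with $\|h_j\|_\infty\le(2/\eps)^{C_0}$. Here $C_0$ is an
absolute constant.
\item \emph{Pick's theorem.} Let $k_\lambda(z)=(1-\bar\lambda z)^{-1}$. A
function $a$ on $\sigma$ belongs to $H^\infty|\sigma$ if and only if the
operator $k_\lambda\mapsto\overline{a(\lambda)}k_\lambda$, $\lambda\in\sigma$,
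is bounded in the $H^2$ norm, and the two norms agree. If $\sigma$ is finite and
this norm is at most $1$, then $a$ is the trace of a finite Blaschke product
(possibly a unimodular constant).
\end{itemize}
The next lemma collects three known elementary properties. The M\"obius
transformation in its proof is used in the same way in~\cite[Section~2]{BNOT}.

\begin{lemma}\label{basic}
\textup{(a)} The function $\delta c_1(\delta,\sigma)$ is nonincreasing and is at
least $1$.

\textup{(b)} For nonconstant inner functions,
$\|1/\Theta_1\|_{\Theta_2}=\|1/\Theta_2\|_{\Theta_1}$.

\textup{(c)} We have $\|1/b_w\|_B=1/|B(w)|$, and hence
$c_1(\delta,\sigma)\ge1/\eta(\delta,\sigma)$.
\end{lemma}

\begin{proof}
If $f$ is admissible for $\delta$ and $0<t<1$, then $tf$ is admissible for
$t\delta$. The constant $\delta$ is admissible for $\delta$. This gives (a).

For (b), let $R>\|1/\Theta_2\|_{\Theta_1}$, so that $a=1/R<1$. Write
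$\Theta_1h+\Theta_2u=1$ with $\|u\|_\infty\le R$. The function
$$
b_a(a\Theta_2u)=a\Theta_1\frac h{1-a^2\Theta_2u}
$$
is bounded by $1$. Hence $h/(1-a^2\Theta_2u)$ is bounded by $R$, and it is an
inverse of $\Theta_1$ modulo $\Theta_2$. By symmetry, (b) follows. Taking
$\Theta_1=b_w$ and $\Theta_2=B$, we get (c).
\end{proof}

For comparison, here is the main result of~\cite{NV}.

\begin{theorem}[\cite{NV}]\label{nv}
Let $0<\delta_1<1$. There is a Blaschke sequence with threshold $\delta_1$ for
which $c_1(\delta_1,\sigma)=\infty$ and
$$
c_1(\delta,\sigma)\le\max\Big\{\frac c{(\delta-\delta_1)^2}
\log\frac1{\delta-\delta_1},\ C(\delta_1)\Big\},\qquad\delta>\delta_1.
$$
There is a second sequence with threshold $\delta_1$ for which some $f$ with
$\|f\|_\infty\le1$ and $|f|\ge\delta_1$ on $\sigma$ is not invertible in
$H^\infty|\sigma$.
\end{theorem}

Two features of our construction are borrowed. Rows of equidistant zeros whose
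neighborhoods cover the set where $B$ is small come
from~\cite[Example~3.7]{GMN} and~\cite{NV}; our circles of zeros are periodic
versions of such rows. The use of finite products whose zeros become denser
towards the center, moved far apart by automorphisms, comes
from~\cite[Proposition~3]{Bo}. The new ingredient is Lemma~\ref{block}. It
estimates $c_1$ for a finite set with a circular hole, and it loses nothing when
$\delta$ equals the radius of the hole.

Section~2 contains the construction and the proof of the main theorem. In
Section~3 we prove the lower bound mentioned above and find all possible rates
of growth at a positive threshold. We also settle the question, left open
in~\cite[Remark~3]{NV}, whether the first sequence of Theorem~\ref{nv} has the
property of the second. It does not.

\section{Trace algebras with a prescribed function $c_1$}

We begin with three lemmas on bounded analytic functions. The first is a
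stability statement for the Schwarz lemma. It passes from equidistant points on
a circle to the whole circle, with an error that vanishes in the extremal case.

\begin{lemma}\label{schwarz}
Let $0<r<1$, $\delta>0$, $K\delta\ge16$, and let $N$ be an integer with
$N\log(1/r)\ge K$. Suppose that $\|f\|_\infty\le1$, that
$|f(re^{2\pi ij/N})|\ge\delta$ for all $j$, and that $f$ has a zero in
$\{|z|\le r\}$. Put
$$
\mu=\min_{|z|=r}|f(z)|,\qquad\gamma=\frac{r-\mu}{1-r\mu}.
$$
Then $\delta/2\le\mu\le r$, $\delta\le r$, and
\begin{gather}
|f(z)|\ge\frac{|z|-\gamma}{1-\gamma|z|}\qquad(|z|\le r),\label{inside}\\
\Big(1-\frac8{K\delta}\Big)\Big(\frac r\mu-1\Big)\le\frac r\delta-1.
\label{mudelta}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell=\operatorname{artanh}$, so that $\ell\circ\rho$ is the hyperbolic
metric. Comparing $z$ with a nearest point of the circle of radius $r$, we get
$$
\ell(|f(z)|)\ge\ell(\mu)-\ell(r)+\ell(|z|)=\ell(|z|)-\ell(\gamma),
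\qquad|z|\le r.
$$
This is~\eqref{inside}. If $f(w)=0$ and $|w|\le r$, it follows that
$|w|\le\gamma$. In particular $\gamma\ge0$, that is, $\mu\le r$.

Write $f=b_wh$, where $\|h\|_\infty\le1$, and let $z=re^{i\theta}$. We have
$\ell(|b_w(z)|)\le\ell(r)+\ell(\gamma)=2\ell(r)-\ell(\mu)$. Since $\ell$ is
convex and increasing on $[0,1)$, this gives $|b_w(z)|\le2r-\mu$. The functions
$|h|$ and $|b_w|$ are Lipschitz in $\theta$, and by the Schwarz--Pick lemma,
almost everywhere,
$$
|b_w|\,\big|\partial_\theta|h|\big|\le|b_w|\,\frac{1-|h|^2}{1-r^2}
\le\frac{2(|b_w|-|f|)}{1-r^2}\le\frac{4(r-\mu)}{1-r^2}.
$$
Next, $|b_w(z)|=|b_r(we^{-i\theta})|$ and
$r-\mu=\gamma(1-r^2)/(1-r\gamma)$. Hence
$$
\big|\partial_\theta|b_w|\big|\le\frac{\gamma(1-r^2)}{(1-r\gamma)^2}
=\frac{r-\mu}{1-r\gamma}\le\frac{r-\mu}{1-r^2}.
$$
Thus $|f(re^{i\theta})|$ has Lipschitz constant at most $5(r-\mu)/(1-r^2)$. Also
\begin{equation}\label{NK}
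N(1-r^2)=2rN\sinh\log\frac1r\ge2rK.
\end{equation}
The minimum $\mu$ is attained within an angle $\pi/N$ of one of the given
points, so
$$
\delta-\mu\le\frac{5\pi(r-\mu)}{N(1-r^2)}\le\frac8K\Big(1-\frac\mu r\Big).
$$
Therefore $\mu\ge\delta-8/K\ge\delta/2$. Multiplying the last display by
$r/(\mu\delta)$ and rearranging gives~\eqref{mudelta}. The left side
of~\eqref{mudelta} is nonnegative, so $\delta\le r$.
\end{proof}

If $P$ is a finite Blaschke product and $F$ is analytic near its zeros, then $F$
defines a class in $H^\infty/PH^\infty$ by interpolation with multiplicities. We
denote its norm by $\|F\|_P$. By normal families, every class has a
representative of minimal norm.

\begin{lemma}\label{contour}
Let $P$ be a finite Blaschke product with all its zeros in $\{|z|<s\}$, $s<1$,
and let $F$ be analytic in a neighborhood of $\{|z|\le s\}$. Then
$\|F\|_P\le s\max_{|z|=s}|F/P|$.
\end{lemma}

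\begin{proof}
Let $G$ be a polynomial in the class of $F$. By duality, $\|F\|_P$ is the
supremum, over $h$ in the unit ball of $H^1$, of the modulus of
$$
\frac1{2\pi i}\int_{|z|=1}\frac{Gh}P\,dz=
\frac1{2\pi i}\int_{|z|=s}\frac{Fh}P\,dz.
$$
The two integrals agree because the residues agree. The mean of $|h|$ over
$\{|z|=s\}$ is at most $1$, and the lemma follows.
\end{proof}

The next lemma joins two interpolation problems. The triangle inequality would
leave an error of order $\eps$ even for $R=1$, and we need to avoid this.

\begin{lemma}\label{merge}
Let $P$ and $Q$ be finite Blaschke products, $P$ nonconstant, and let
$\|1/Q\|_P\le R$, where $R>1$. Let $u_0\in H^\infty$ and
$\|u_0\|_\infty\le\eps<1$. Then there is $u\in H^\infty$ such that
$$
u\equiv1\pmod P,\qquad u\equiv u_0\pmod Q,\qquad
\|u\|_\infty\le1+\frac{1+\eps}{1-\eps}(R-1).
$$
\end{lemma}

\begin{proof}
If $Q$ is constant, take $u=1$. Otherwise Lemma~\ref{basic}(b) gives $h$ with
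$Ph\equiv1\pmod Q$ and $\|h\|_\infty\le R$. Put
$x=\frac{1+\eps}{1-\eps}(R-1)$ and $a=1/(1+x)$. Since $a\ge1-x$, we have
$$
\frac1a+a\eps\ge1+\eps+(1-\eps)x=(1+\eps)R.
$$
Hence $\psi=Ph\cdot b_a(au_0)$ satisfies
$$
\|\psi\|_\infty\le R\,\frac{a(1+\eps)}{1+a^2\eps}\le1.
$$
Take $u=b_a(\psi)/a$. Then $\|u\|_\infty\le1+x$. Modulo $P$ we have
$\psi\equiv0$, so $u\equiv1$. Modulo $Q$ we have $\psi\equiv b_a(au_0)$, so
$u\equiv u_0$, because $b_a$ is an involution.
\end{proof}

We turn to the geometry of the zeros. The Schwarz--Pick lemma for the
exponential map of a half-plane into $\D$ gives
\begin{equation}\label{exp}
\rho(e^{-\zeta_1},e^{-\zeta_2})\le
\frac{|\zeta_1-\zeta_2|}{\re\zeta_1+\re\zeta_2},\qquad
\re\zeta_1,\ \re\zeta_2>0.
\end{equation}

\begin{lemma}\label{ring}
Let $\beta(z)=b_{e^{-a}}(\omega z^n)$, where $a\ge1$, $n\ge1$ and $|\omega|=1$,
and let $Z$ be the zero set of $\beta$.

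\textup{(a)} $|\beta(z)|\ge c\,e^{-a}\rho(z,Z)$ in $\D$, with an absolute
constant $c>0$.

\textup{(b)} If $|z|=e^{-t}$ and $0<nt\le a/2$, then $|\beta(z)|\ge e^{-5nt}$.
\end{lemma}

\begin{proof}
For $z\ne0$ write $z=\lambda e^{\zeta/n}$ with $\lambda\in Z$ and
$|\im\zeta|\le\pi$. Then
$$
|\beta(z)|\ge\tfrac12e^{-a}|1-e^\zeta|\ge c\,e^{-a}\min\{1,|\zeta|\},
$$
while $\rho(z,\lambda)\le|\zeta|/a\le|\zeta|$ by~\eqref{exp}. This proves (a).
In the situation of (b),
$$
|\beta(z)|\ge\rho(e^{-nt},e^{-a})=
\frac{\sinh\frac{a-nt}2}{\sinh\frac{a+nt}2}\ge\exp\Big(-nt\coth\frac a4\Big),
$$
and $\coth\frac14<5$.
\end{proof}

Now fix $0<r<1$ and a finite number $M\ge\exp(100/r^2)$. We define a finite
Blaschke product with no zeros in $\{|z|<r\}$ and with value $1/M$ at the
origin. Put
$$
y=\log\frac1r,\qquad K=\big\lfloor\sqrt{\log M}\big\rfloor-1.
$$
Then $K>8/r$, so $K\ge9$ and $K>y$. For $1\le j\le K$ let
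$$
t_j=\Big(\frac jK\Big)^3y,\qquad N_j=\Big\lceil\frac j{t_j}\Big\rceil,\qquad
a_j=N_jt_j.
$$
Since $t_j\le j$, we have $j\le a_j\le2j$. One more circle, with index $*$,
adjusts the value at the origin:
$$
a_*=\log M-\sum_{j=1}^Ka_j,\qquad N_*=\Big\lceil\frac{a_*}y\Big\rceil,\qquad
t_*=\frac{a_*}{N_*}.
$$
From $(K+1)^2\le\log M<(K+2)^2$ we get $K\le a_*\le2K^2$, and then
$y/2\le t_*\le y$. The smallest of the numbers $N_1,\dots,N_K,N_*$ is
$N:=N_K=\lceil K/y\rceil$. Define
$$
B_{r,M}=\beta_*\prod_{j=1}^K\beta_j,\qquad
\beta_j(z)=b_{e^{-a_j}}(\omega_jz^{N_j}),\quad j\in\{1,\dots,K,*\}.
$$
Here $\omega_1=\dots=\omega_K=1$, and the unimodular number $\omega_*$ is chosen
so that all zeros of $B_{r,M}$ are simple. Let $\Lambda_{r,M}$ be the zero set.
The zeros of $\beta_j$ lie on the circle of radius $e^{-t_j}$. Thus
$\Lambda_{r,M}$ lies in $\{|z|\ge r\}$ and contains the points $re^{2\pi ij/N}$,
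and $B_{r,M}(0)=1/M$.

\begin{lemma}\label{geom}
Let $B=B_{r,M}$ and $\Lambda=\Lambda_{r,M}$.

\textup{(a)} If $1\le m\le K$ and $r\le|z|\le e^{-t_m}$, then
$\rho(z,\Lambda)<4/m$.

\textup{(b)} Let $0<\delta<1$, let $m\ge8/\delta$ be an integer, and let
$\rho(z,\Lambda)\ge\delta/2$. If $|z|\ge r$ or $K\le2m$, then
$|B(z)|\ge\exp(-C_1m^2)$, where $C_1$ is an absolute constant.

\textup{(c)} If $|z|=xr$ and $x^N\le1/12$, then $|1/B(z)-M|\le12Mx^N$.
\end{lemma}

\begin{proof}
(a) Let $|z|=e^{-t}$, and take the largest $j\in\{m,\dots,K\}$ with $t_j\le t$.
Then $t-t_j\le((1+1/j)^3-1)t_j\le7t_j/j$. Some zero of $\beta_j$ has argument
within $\pi/N_j\le\pi t_j/j$ of that of $z$. By~\eqref{exp}, its distance from
$z$ is at most $\sqrt{49+\pi^2}/(2j)<4/m$.

(b) By Lemma~\ref{ring}(a), every factor satisfies
\begin{equation}\label{crude}
\log\frac1{|\beta_j(z)|}\le a_j+\log\frac2{c\delta}\le a_j+Cm
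\end{equation}
with an absolute constant $C$. If $K\le2m$, the sum of these bounds is at most
$(K+2)^2+(K+1)Cm=O(m^2)$.

Suppose that $K>2m$ and $|z|=e^{-t}\ge r$. Then $t<t_m$ by (a). The factors with
$1\le j\le2m$ contribute $O(m^2)$ to $\log(1/|B(z)|)$, by~\eqref{crude}. For the
others we have
$$
N_jt\le a_j\Big(\frac mj\Big)^3\le\frac{a_j}8\quad(2m<j\le K),\qquad
N_*t\le2a_*\Big(\frac mK\Big)^3\le\frac{a_*}4.
$$
By Lemma~\ref{ring}(b), they contribute at most
$$
\sum_{j>2m}\frac{10m^3}{j^2}+\frac{20m^3}K\le15m^2.
$$

(c) Put $\xi_j=e^{a_j}|z|^{N_j}=x^{N_j}e^{-N_j(y-t_j)}$. Then $\xi_*\le x^N$.
For $1\le j\le K$ we have $N_j(y-t_j)\ge j((K/j)^3-1)\ge3(K-j)$, so
$\xi_j\le x^Ne^{-3(K-j)}$. The sum $\xi$ of all the $\xi_j$ is therefore at most
$3x^N\le1/4$. Since
$$
\frac1{MB(z)}=\prod_j
\frac{1-e^{-a_j}\omega_jz^{N_j}}{1-e^{a_j}\omega_jz^{N_j}},
$$
we obtain
$$
\Big|\frac1{MB(z)}-1\Big|\le\prod_j\frac{1+\xi_j}{1-\xi_j}-1
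\le\frac1{1-2\xi}-1\le4\xi\le12x^N.\qedhere
$$
\end{proof}

Our sequences are unions of M\"obius images of the sets $\Lambda_{r,M}$.

\begin{theorem}\label{main}
For every $p>1$ there is a constant $A=A(p)$ with the following property. Let
$\Phi\colon(0,1)\to(0,\infty]$ satisfy $\Phi(\delta)\ge\exp(A/\delta^2)$ for all
$\delta$.
\begin{itemize}
\item[(1)] If $\delta^p\Phi(\delta)$ is nonincreasing, then there is a Blaschke
sequence $\sigma$ of distinct points such that
$$
c_1(\delta,\sigma)=\frac1{\eta(\delta,\sigma)}=\Phi(\delta),\qquad0<\delta<1.
$$
\item[(2)] If only $\delta\Phi(\delta)$ is assumed to be nonincreasing, then
there is such a sequence with
$$
\Phi(\delta)\le\frac1{\eta(\delta,\sigma)}\le c_1(\delta,\sigma)\le
p\,\Phi(\delta),\qquad0<\delta<1.
$$
\end{itemize}
\end{theorem}

We deduce the theorem from two lemmas. One estimates $c_1$ for a single set
$\Lambda_{r,M}$, and the other shows that distant finite sets hardly interact.

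\begin{lemma}\label{block}
For every $p>1$ there is $A_0=A_0(p)$ such that, for all $0<r<1$ and
$M\ge\exp(100/r^2)$,
$$
c_1(\delta,\Lambda_{r,M})\le
\begin{cases}
\exp(A_0/\delta^2),&r<\delta<1,\\[3pt]
\max\big\{\exp(A_0/\delta^2),\ M\big(1+p(\frac r\delta-1)\big)\big\},
&0<\delta\le r.
\end{cases}
$$
\end{lemma}

\begin{proof}
Write $B=B_{r,M}$ and $\Lambda=\Lambda_{r,M}$. Let $\|f\|_\infty\le1$ and
$|f|\ge\delta$ on $\Lambda$. By Pick's theorem we may assume that $f$ is a
finite Blaschke product. Let $L\ge16$ be a large number, depending only on $p$,
to be fixed in Step~4.

{\bf Step 1.} Suppose that $K\delta\le L$. Where $\rho(z,\Lambda)\le\delta/2$ we
have $|f(z)|\ge\delta/2$, by~\eqref{sp}. At all other points,
Lemma~\ref{geom}(b) with $m=\lceil L/\delta\rceil$ gives
$|B(z)|\ge\exp(-4C_1L^2/\delta^2)$. The corona theorem yields
$\|1/f\|_B\le\exp(A_0/\delta^2)$, with $A_0$ depending only on $L$. In the rest
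of the proof, $K\delta>L$.

{\bf Step 2.} Factor $f=PQ$ into finite Blaschke products, where $P$ has the
zeros of $f$ in $\{|z|\le r\}$ and $Q$ has the others. Since
$|Q|\ge|f|\ge\delta$ on $\Lambda$, we have $|Q(z)|\ge\delta/2$ whenever
$\rho(z,\Lambda)\le\delta/2$. By Lemma~\ref{geom}(a) with $m=K$, this includes
the circle $|z|=r$. By the minimum principle, $|Q|\ge\delta/2$ in the disk
$|z|\le r$. At the remaining points Lemma~\ref{geom}(b) applies with
$m=\lceil8/\delta\rceil$. Therefore
$$
|Q|+|B|\ge\min\{\delta/2,\ \exp(-81C_1/\delta^2)\}\quad\text{in }\D,
$$
and there are $h_1,h_2\in H^\infty$ with
\begin{equation}\label{bezout}
Qh_1+Bh_2=1,\qquad\|h_1\|_\infty,\ \|h_2\|_\infty\le\exp(C_2/\delta^2).
\end{equation}
The constant $C_2$ is absolute; in particular, it does not depend on $L$. We
take $A_0\ge C_2$. If $P$ is constant, \eqref{bezout} finishes the proof.

Suppose that $P$ is not constant. Then Lemma~\ref{schwarz} applies to $f$ and
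shows that $\delta\le r$. It remains to prove that
\begin{equation}\label{goal}
\|1/f\|_B\le M\Big(1+p\Big(\frac r\delta-1\Big)\Big).
\end{equation}
Let $\mu$ and $\gamma$ be as in that lemma. The zeros of $P$ lie in
$\{|z|\le\gamma\}$, and $\gamma<r$. If $\mu=r$, then $f(0)=0$ and $f$ is a
rotation by the Schwarz lemma, so $\|1/f\|_B=M$ by Lemma~\ref{basic}(c). We may
thus assume that $R:=r/\mu>1$, and so $\gamma>0$. Lemma~\ref{contour} with $s=r$
gives
\begin{equation}\label{R}
\|1/Q\|_P\le R.
\end{equation}

{\bf Step 3.} We show that, modulo $P$, the function $1/B$ can be replaced by
the constant $M$ with an error much smaller than $M(R-1)$. Put
$F=(1/B-M)/Q$, which is analytic in $\{|z|<r\}$, and put
$x=\sqrt{\gamma/r}\in(0,1)$. Then
$$
\mu=\frac{r(1-x^2)}{1-r^2x^2},\qquad R-1=\frac{x^2(1-r^2)}{1-x^2}.
$$
By~\eqref{NK}, the number $v=N(1-x)$ satisfies
$$
v\ge\frac{N(1-x^2)}2\ge\frac{N\mu(1-r^2)}{2r}\ge K\mu\ge\frac L2\ge8.
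$$
In particular $N\ge8$, $x^N\le e^{-v}<1/12$, and $x^{N-2}\le e^{-v/2}$.

Apply Lemma~\ref{contour} with $s=rx\in(\gamma,r)$. By~\eqref{inside} and
Lemma~\ref{geom}(c),
$$
\|F\|_P\le12Mx^N\,\frac{s(1-\gamma s)}{s-\gamma}
=12Mx^N\,\frac{1-r^2x^3}{1-x}.
$$
Since $N(1-r^2)\ge2rK\ge3r^2$, we also have
$$
\frac{1-r^2x^3}{1-r^2}\le1+\frac{3r^2(1-x)}{1-r^2}\le1+v.
$$
Consequently
\begin{equation}\label{error}
\frac{\|F\|_P}{M(R-1)}\le12x^{N-2}(1+x)\frac{1-r^2x^3}{1-r^2}
\le24(1+v)e^{-v/2}\le\eps',
\end{equation}
where $\eps'=24(1+L/2)e^{-L/4}$.

{\bf Step 4.} Take $L^2>C_2$ and put $\eps=\exp(C_2-L^2)<1$. Since
$\log M\ge K^2>L^2/\delta^2$, \eqref{bezout} gives $\|h_2/M\|_\infty\le\eps$. In
view of~\eqref{R}, Lemma~\ref{merge} applies with $u_0=h_2/M$; let $u$ be the
function it provides. Let $G\in H^\infty$ represent $F$ modulo $P$, with
$\|G\|_\infty=\|F\|_P$. Set
$$
H=Mu+QG.
$$
Modulo $P$ we have $H\equiv M+(1/B-M)=1/B$. Modulo $Q$ we have $H\equiv h_2$.
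Thus $BH-1$ is divisible by both $P$ and $Q$. These have no common zeros, so
$BH\equiv1\pmod f$. By Lemma~\ref{basic}(b), \eqref{error} and~\eqref{mudelta},
\begin{align*}
\|1/f\|_B=\|1/B\|_f\le\|H\|_\infty
&\le M\Big(1+\Big(\frac{1+\eps}{1-\eps}+\eps'\Big)(R-1)\Big)\\
&\le M\Big(1+q(L)\Big(\frac r\delta-1\Big)\Big),
\end{align*}
where $q(L)=\big(\frac{1+\eps}{1-\eps}+\eps'\big)\big(1-\frac8L\big)^{-1}$. As
$q(L)\to1$ when $L\to\infty$, we can fix $L$ so that $q(L)\le p$. This
proves~\eqref{goal}.
\end{proof}

The second lemma is a standard almost orthogonality argument.

\begin{lemma}\label{glue}
Let $\Lambda_n$, $n\ge1$, be nonempty finite subsets of $\D$, and let numbers
$\theta_{nm}<1$ be given for $n\ne m$. There are points $w_n\in(0,1)$ such that
the sets $\sigma_n=b_{w_n}(\Lambda_n)$ are disjoint, their union $\sigma$ is a
Blaschke sequence, $\rho(w_n,\sigma_m)\ge\theta_{nm}$ for $n\ne m$, and
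$$
c_1(\delta,\sigma)\le\sup_n\frac{c_1(\delta,\Lambda_n)}{1-2^{-n}},
\qquad0<\delta<1.
$$
\end{lemma}

\begin{proof}
Let $X_n\subset H^2$ be the span of the kernels $k_\lambda$,
$\lambda\in\sigma_n$. The unitary operator
$$
U_wh=\frac{\sqrt{1-w^2}}{1-wz}\,h\circ b_w,\qquad0<w<1,
$$
takes $k_\lambda$ to a multiple of $k_{b_w(\lambda)}$. For bounded $h$ and fixed
$\lambda\in\D$ we have $\langle U_wh,k_\lambda\rangle=(U_wh)(\lambda)\to0$ and
$b_w(\lambda)\to1$ as $w\to1$. All the spaces $X_n$ are finite dimensional.
Hence we can choose the $w_n$ successively, each so close to $1$ that
$\sum_{\lambda\in\sigma_n}(1-|\lambda|)\le2^{-n}$ and, for all $m<n$,
\begin{gather*}
\sigma_n\cap\sigma_m=\emptyset,\qquad\rho(w_n,\sigma_m)\ge\theta_{nm},\qquad
\rho(w_m,\sigma_n)\ge\theta_{mn},\\
|\langle x,x'\rangle|\le2^{-n-m}\|x\|\,\|x'\|\qquad(x\in X_n,\ x'\in X_m).
\end{gather*}
For a finite sum of vectors $x_n\in X_n$, the Cauchy--Schwarz inequality gives
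\begin{equation}\label{orth}
\Big|\big\|\sum x_n\big\|^2-\sum\|x_n\|^2\Big|\le
\Big(\sum2^{-n}\|x_n\|\Big)^2\le\sum2^{-n}\|x_n\|^2.
\end{equation}

Let $\|f\|_\infty\le1$ and $|f|\ge\delta$ on $\sigma$, and define
$Tk_\lambda=k_\lambda/\overline{f(\lambda)}$ for $\lambda\in\sigma$. By Pick's
theorem and conformal invariance, $\|T|X_n\|\le c_1(\delta,\Lambda_n)$.
Using~\eqref{orth} twice, for $x=\sum x_n$ we get
$$
\|Tx\|^2\le\sum(1+2^{-n})c_1(\delta,\Lambda_n)^2\|x_n\|^2\le
\sup_n\Big(\frac{1+2^{-n}}{1-2^{-n}}\,c_1(\delta,\Lambda_n)^2\Big)\|x\|^2.
$$
Since $1+2^{-n}\le(1-2^{-n})^{-1}$, Pick's theorem gives the required bound for
$\|1/f\|_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A=\max\{A_0(p),100\}+1$. In both cases $\Phi$ is nonincreasing. Let $D$ be
the countable set consisting of the rational points of $(0,1)$ and the points of
discontinuity of $\Phi$, viewed as a map into $[0,\infty]$. Let $(r_n)_{n\ge1}$
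be a sequence in $D$ that takes each value infinitely often, and put
$$
M_n=(1-2^{-n})\min\{\Phi(r_n),\ n\exp(A/r_n^2)\}.
$$
Then $\exp(100/r_n^2)\le M_n<\infty$. Apply Lemma~\ref{glue} to
$\Lambda_n=\Lambda_{r_n,M_n}$, with any numbers $\theta_{nm}\in[r_n,1)$. Let
$\sigma$ be the resulting sequence and $B$ its Blaschke product.

We have $\rho(w_n,\sigma_n)=\rho(0,\Lambda_n)=r_n$. Hence
\begin{equation}\label{centers}
\rho(w_n,\sigma)=r_n,\qquad|B(w_n)|\le B_{r_n,M_n}(0)=1/M_n.
\end{equation}
Letting $n\to\infty$ through the indices with $r_n=r$, we obtain
$1/\eta(r)\ge\Phi(r)$ for every $r\in D$. If $\delta\notin D$, then $\Phi$ is
continuous at $\delta$, and $1/\eta(\delta)\ge1/\eta(r)\ge\Phi(r)$ for all
$r\in D$ with $r>\delta$. Thus $c_1\ge1/\eta\ge\Phi$ on all of $(0,1)$.

For the upper bound, note first that
$(1-2^{-n})^{-1}\exp(A_0/\delta^2)\le\Phi(\delta)$. By Lemmas~\ref{block}
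and~\ref{glue},
$$
c_1(\delta,\sigma)\le\max\Big\{\Phi(\delta),\
\sup_{\delta\le r<1}\Phi(r)\Big(1+p\Big(\frac r\delta-1\Big)\Big)\Big\}.
$$
In case (1), Bernoulli's inequality $1+p(t-1)\le t^p$ shows that the right side
equals $\Phi(\delta)$. In case (2), the inequality $1+p(t-1)\le pt$ shows that
it is at most $p\,\Phi(\delta)$.
\end{proof}

{\bf Remark 1.} By Lemma~\ref{basic}(a), assertion (1) is false for $p<1$, and
the monotonicity assumed in (2) holds for every function $c_1$. We do not know
whether (1) is true for $p=1$. The theorem does not cover functions that tend to
$1$ as $\delta\to1$, which is the case studied in~\cite{BNOT}.

\section{The possible behavior of $c_1$ near the threshold}

\subsection{A gap in the rates of growth}

The lower bound on $\Phi$ in Theorem~\ref{main} has the right order. The proof
counts zeros by area, as in~\cite[proof of Proposition~1]{Bo}.

\begin{theorem}\label{gap}
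If $\sigma$ is a finite union of interpolating sequences, then
$1/\delta\le c_1(\delta,\sigma)\le(2/\delta)^C$ on $(0,1)$ for some
$C=C(\sigma)$. For every other Blaschke sequence,
$$
c_1(\delta,\sigma)\ge\frac1{\eta(\delta,\sigma)}\ge\exp\frac1{80\delta^2},
\qquad0<\delta\le\frac12.
$$
\end{theorem}

\begin{proof}
If $\sigma$ is a union of $n$ interpolating sequences, then
$|B(z)|\ge c\,\rho(z,\sigma)^n$; see~\cite{GM}. The first assertion follows from
this, \eqref{sp}, the corona theorem and Lemma~\ref{basic}(a).

Otherwise $\sum_{\lambda\in\sigma}(1-|\lambda|)\delta_\lambda$ is not a Carleson
measure, and so the continuous function
$$
S(z)=\sum_{\lambda\in\sigma}\big(1-\rho(z,\lambda)^2\big)
$$
is unbounded; see~\cite{Gar}. We have $S\le2\log(1/|B|)$, whence $\inf S=0$.
Also $S(\zeta)\ge S(z)/3$ if $\rho(z,\zeta)\le1/2$. Indeed, by conformal
invariance we may take $z=0$, and then
$1-\rho(\zeta,\lambda)^2\ge\frac{1-|\zeta|}{1+|\zeta|}(1-|\lambda|^2)$.

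Fix $\delta\le1/2$ and put $\tau=\log(1/\eta(\delta))>0$. We may assume that
$\tau<\infty$. Choose $z$ with $S(z)=7\tau$. On the disk
$\Delta=\{\zeta\colon\rho(z,\zeta)<1/2\}$ we have $\log(1/|B|)\ge7\tau/6>\tau$.
Hence $\Delta$ is covered by pseudohyperbolic disks of radius $\delta$ centered
at points of $\sigma$. The invariant area of a disk of radius $t$ is
proportional to $t^2/(1-t^2)$, so at least $1/(4\delta^2)$ of these disks meet
$\Delta$. Their centers satisfy $\rho(z,\lambda)\le4/5$. Therefore
$$
7\tau=S(z)\ge\frac9{25}\cdot\frac1{4\delta^2},
$$
and $\tau\ge1/(80\delta^2)$.
\end{proof}

For example, no function $c_1$ is comparable to $\exp(1/\delta)$. Together,
Theorems~\ref{main} and~\ref{gap} describe all possible orders of $\log c_1$. We
write $\varphi\asymp\psi$ if $C^{-1}\psi\le\varphi\le C\psi$ for some constant
$C$.

\begin{corollary}
Let $\psi\colon(0,1)\to[1,\infty]$ be nonincreasing. There is a Blaschke
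sequence with $1+\log c_1(\cdot,\sigma)\asymp\psi$ on $(0,1)$ if and only if
either $\psi(\delta)\asymp\log(2/\delta)$ or
$\inf_\delta\delta^2\psi(\delta)>0$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{gap}. In the first case any interpolating
sequence will do. In the second, apply Theorem~\ref{main}(1) with $p=2$ to
$\Phi(\delta)=\delta^{-2}\exp(C\psi(\delta))$, where $C$ is large.
\end{proof}

\subsection{Growth at a positive threshold}

At a positive threshold there is no gap, and monotonicity is the only
restriction on the order of $c_1$.

\begin{corollary}\label{threshold}
Let $0<\delta_1<1$, and let $\varphi\colon(\delta_1,1)\to[1,\infty)$ be
nonincreasing. There is a Blaschke sequence $\sigma$ such that
$c_1(\delta,\sigma)=\infty$ for $\delta\le\delta_1$ and
$c_1(\cdot,\sigma)\asymp\varphi$ on $(\delta_1,1)$, with constants depending
only on $\delta_1$. If $\varphi$ is unbounded, $\sigma$ can be chosen so that,
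in addition,
$$
\lim_{\delta\downarrow\delta_1}\frac{c_1(\delta,\sigma)}{\varphi(\delta)}=1,
$$
and some Blaschke product $f$ with $|f|\ge\delta_1$ on $\sigma$ is not
invertible in $H^\infty|\sigma$.
\end{corollary}

\begin{proof}
Let $A=A(2)$. Put $\Phi=\infty$ on $(0,\delta_1]$ and
$$
\Phi(\delta)=\max\big\{(\delta_1/\delta)^2\varphi(\delta),\
\exp(A/\delta^2)\big\},\qquad\delta_1<\delta<1.
$$
Since $A\ge1$, the function $\delta^2\Phi(\delta)$ is nonincreasing.
Theorem~\ref{main}(1) gives all the assertions about $c_1$.

To obtain $f$, we use the freedom in the choice of $\theta_{nm}$ in the proof of
that theorem. Let $J=\{n\colon r_n>\delta_1\}$. Put $\tau_m=\delta_1/r_m$ for
$m\in J$ and $\tau_m=\delta_1$ otherwise, and take
$\theta_{nm}=\max\{r_n,\tau_m^{2^{-n}}\}$. For $\lambda\in\sigma_m$ we then have
$\prod_{n\ne m}|b_{w_n}(\lambda)|\ge\tau_m$ and $|b_{w_m}(\lambda)|\ge r_m$.
Hence $f=\prod_{n\in J}b_{w_n}$ is a convergent Blaschke product with
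$|f|\ge\delta_1$ on $\sigma$. It vanishes at $w_n$ for $n\in J$. If $\varphi$ is
unbounded, then $\inf_{n\in J}|B(w_n)|=0$ by~\eqref{centers}. So the equation
$fh_1+Bh_2=1$ has no solution in $H^\infty$.
\end{proof}

{\bf Remark 2.} With a slowly growing unbounded $\varphi$,
Corollary~\ref{threshold} gives both parts of Theorem~\ref{nv} for a single
sequence. Theorem~\ref{main} also gives exact formulas. For instance, if
$\alpha>1$ and $C$ is large enough in terms of $\alpha$ and $\delta_1$, there is
a sequence with $c_1(\delta,\sigma)=C(\delta-\delta_1)^{-\alpha}$ for all
$\delta\in(\delta_1,1)$.

\subsection{Invertibility at the threshold}

Some growth assumption is needed for the last assertion of
Corollary~\ref{threshold}, as the following theorem shows.

\begin{theorem}\label{endpoint}
Let $0<\delta_1<1$, and suppose that $\eta(\delta,\sigma)\ge\eta_0>0$ for all
$\delta\in(\delta_1,1)$. Then $c_1(\cdot,\sigma)$ is bounded on $(\delta_1,1)$,
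and every $f$ with $\|f\|_\infty\le1$ and $|f|\ge\delta_1$ on $\sigma$ is
invertible in $H^\infty|\sigma$.
\end{theorem}

\begin{proof}
Let $f$ be as in the statement. If $f$ is an automorphism of $\D$ with zero $w$,
then $\|1/f\|_B=1/|B(w)|$. This is finite, and it is at most $1/\eta_0$ if
$\inf_\sigma|f|>\delta_1$. It is therefore enough to bound $\|1/f\|_B$ in terms
of $\delta_1$ and $\eta_0$ when $f$ is not an automorphism.

If such an $f$ vanishes at $w$, the strict Schwarz--Pick inequality gives
$\rho(w,\lambda)>|f(\lambda)|\ge\delta_1$ for all $\lambda\in\sigma$. The
distance from a point to $\sigma$ is attained, so $\rho(w,\sigma)>\delta_1$ and
$|B(w)|\ge\eta_0$.

Let $|B(z)|<\eta_0/2$. Then $\rho(z,\lambda)\le\delta_1$ for some
$\lambda\in\sigma$. By the preceding paragraph and~\eqref{sp} applied to $B$,
the function $f$ has no zeros in either of the disks
$\{\rho(\cdot,\lambda)<\delta_1\}$ and $\{\rho(\cdot,z)<\eta_0/2\}$. Thus
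$u=\log(1/|f|)$ is harmonic and nonnegative in both, and
$u(\lambda)\le\log(1/\delta_1)$. Let $z'$ be the point of the geodesic segment
from $z$ to $\lambda$ with $\rho(z,z')=\min\{\eta_0/4,\rho(z,\lambda)\}$. Then
$\rho(z',\lambda)\le\delta'$ for some $\delta'<\delta_1$ depending only on
$\delta_1$ and $\eta_0$. Harnack's inequality in the two disks gives
$u(z)\le3u(z')\le C(\delta_1,\eta_0)$.

So $|f|+|B|$ is bounded below in $\D$ by a positive constant depending only on
$\delta_1$ and $\eta_0$. The corona theorem completes the proof.
\end{proof}

{\bf Remark 3.} The first sequence of Theorem~\ref{nv} satisfies this
hypothesis. Indeed, it is shown in~\cite[Section~2]{NV} that the upper
half-plane splits into a smaller half-plane, every point of which is within
distance $\delta_1$ of the zeros, and a strip on which $|B|$ is bounded below.
For that sequence, then, $c_1$ is bounded on $(\delta_1,1)$ and jumps to
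$\infty$ at $\delta_1$. Every $f$ with $\|f\|_\infty\le1$ and $|f|\ge\delta_1$ on
the zeros is nevertheless invertible. This answers the question
in~\cite[Remark~3]{NV} in the negative.

\end{document}
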